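\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ws}{w_\star}
\newcommand{\hw}{\widehat w}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum $\ell_1$-Norm Interpolation:\\ The Exact Law, the Sharp Risk, and the Range of Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
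\maketitle

\begin{abstract}
We study the minimum $\ell_1$-norm interpolator for $n$ noisy observations of a linear model with $d>n$ isotropic covariates. For Gaussian data we compute its law exactly, for every $n$, $d$ and ground truth $\ws$. We deduce that its risk concentrates at the rate $n^{-1/2}$ around an explicit number $R$, whenever $R$ is at most a constant multiple of the noise variance $\sigma^2$. When $R/\sigma^2$ is small,
\[
R\sim\frac{\sigma^2}{\log(d/n)}+\sum_{j=1}^d\min\Big\{w_{\star j}^2,\ \frac{2\sigma^2\log(d/n)}{n}\Big\},
\]
and the interpolator is consistent if and only if the right side tends to zero. This sharpens the main theorem of Kur and Pathak and removes its assumptions on the sparsity and on $d$. We then show that the same $R$ gives the risk, up to $o(\sigma^2)$, for i.i.d.\ sub-Gaussian covariates as long as $\log d=o(n/\log n)$. For Rademacher covariates this range cannot be enlarged.
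\end{abstract}

\section{Introduction}
A predictor that fits noisy data exactly may still predict well. Whether it does depends on which interpolator is chosen, and the usual choice is the one of least norm. For the Euclidean norm this estimator has a closed form and its benign overfitting is well understood \cite{BLLT}. The $\ell_1$ norm is better suited to sparse signals, but there is no closed form.

We observe $Y=X\ws+\xi$, where $\ws\in\R^d$ is deterministic, $d>n$, the matrix $X\in\R^{n\times d}$ has i.i.d.\ centered entries of variance one, and the independent noise $\xi$ has i.i.d.\ centered entries of variance $\sigma^2>0$. The \emph{Gaussian model} is the case in which $X$ and $\xi$ are both Gaussian. An $\ell_1$ minimum-norm interpolator ($\ell_1$-MNI, or basis pursuit) is any
\[
\hw\in\operatorname*{arg\,min}\{\|w\|_1:\ Xw=Y\}.
\]
Its risk is $|\hw-\ws|^2$, where $|\cdot|$ is the Euclidean norm. We write $L=\log(d/n)$.

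\subsection{Earlier work on the $\ell_1$-MNI}
\paragraph{Gaussian covariates.} Wang, Donhauser and Yang \cite{WDY} proved that the risk is $\sigma^2(L^{-1}+O(L^{-3/2}))$ when $\|\ws\|_0\le cn/L^5$ and $Cn\log^2n\le d\le\exp(cn^{1/5})$. Kur and Pathak \cite[Thm.~3]{KP} studied the facets of the Gaussian polytope $XB_1^d$ and obtained, for $\sigma=1$,
\begin{equation}\label{eq:KP}
\text{risk}=\frac1L+\frac{\log L}{2L^2}+O(L^{-2})\qquad\text{with probability }1-e^{-cn/L^2}.
\end{equation}
They assume $\|\ws\|_0\lesssim n/L^{C}$ and $n\log^Cn<d<\exp(n^{c'})$ with $c'<1/6$. When $d/n$ converges, the limit of the risk was found by Li and Wei \cite{LW}; see also \cite{KRDM}. Su, Li and Liu \cite{SLL} obtain the order $\sigma^2/L$ for the expected risk under pure noise, and leave the exact splitting into signal and noise open.

\paragraph{Other covariates.} For isotropic non-Gaussian designs, the upper bounds known to us are of order $\sigma^2$ \cite{CLG,KKR}. Simulations in \cite{WDY} suggest that the Gaussian rate persists, and \cite{KP} explains why the polytope argument gives only a constant bound. Benign overfitting beyond Gaussian designs is known for $\ell_p$ norms with $p>1$ \cite{KB,BS,ALSS}. For $p=1$, Barzilai and Shamir \cite{BS} showed that it can fail, using rescaled Rademacher covariates and $d>2n2^n$.

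\subsection{The risk formula}
Let $\eta_t(s)=\sign(s)(|s|-t)_+$, applied coordinatewise. For $g\in\R^d$, $\lambda\ge0$ and $t>0$, put
\begin{equation}\label{eq:seq}
a=\lambda\ws,\qquad \psi=\eta_t(a+g)-a,\qquad u=g-\psi,\qquad N=\|\eta_t(a+g)\|_0 .
\end{equation}
For $g\sim N(0,I_d)$ let $\nu(\lambda,t)=\E N$ and $\cE(\lambda,t)=\E|\psi|^2$. The system
\begin{equation}\label{eq:FP}
\nu(\lambda,t)=n,\qquad \sigma^2\lambda^2+\cE(\lambda,t)=n
\end{equation}
has a unique solution $(\lambda_\star,t_\star)$ (Lemma~\ref{lem:FP}). It is the finite-sample form of the equations in \cite{LW}, which descend from \cite{BM}. With $\cE_\star=\cE(\lambda_\star,t_\star)$, define
\[
R=\frac{\cE_\star}{\lambda_\star^2}=\frac n{\lambda_\star^2}-\sigma^2,\qquad\qquad \cB=\sum_{j=1}^d\min\Big\{w_{\star j}^2,\frac{2\sigma^2L}{n}\Big\}.
\]

\subsection{Summary of contributions}
\begin{enumerate}[label=(\roman*)]
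\item Theorem~\ref{thm:main} shows that the Gaussian risk concentrates around $R$ for all $d$ and $\ws$ with $R=O(\sigma^2)$. For pure noise, the relative error $O(1/L)$ in \eqref{eq:KP} becomes $O(n^{-1/2})$, which is optimal.
\item Proposition~\ref{prop:R} and Corollary~\ref{cor} split the risk into a noise term and the signal term $\cB$, and characterize consistency.
\item Theorem~\ref{thm:law} gives the exact law of the $\ell_1$-MNI in the Gaussian model.
\item Theorem~\ref{thm:univ} proves benign overfitting for sub-Gaussian covariates when $\log d=o(n/\log n)$. Theorem~\ref{thm:fail} shows that this range is sharp.
\end{enumerate}

\section{Main results}
\paragraph{Notation.} The rows of $X$ are $x_i$, its columns are $X_j$, and $X_A$ is the submatrix with columns in $A$. We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail, and $\gamma_d$ for the standard Gaussian density or measure on $\R^d$. Constants $c,C>0$ may change from line to line.

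\subsection{The risk under Gaussian covariates}
\begin{theorem}\label{thm:main}
Consider the Gaussian model with any $d>n$ and any $\ws\in\R^d$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $R\le K\sigma^2$. There are $c,C>0$, depending only on $K$, such that for $1\le x\le c\sqrt n$, with probability at least $1-Ce^{-cx^2}$,
\[
\Big||\hw-\ws|^2-R\Big|\le C\left[\frac{x}{\sqrt n}\Big(\frac{\sigma^2}{L}+\sigma\sqrt{\cB}\Big)+\frac{\sigma^2x^2}{n}\min\Big\{1,\frac{x^2}L\Big\}\right].
\]
\item If $R\ge7\sigma^2$, then $|\hw-\ws|\ge c\sigma$ with probability at least $1-Ce^{-cn}$, for absolute $c,C>0$.
\end{enumerate}
\end{theorem}

Define $t_0$ by $2\bar\Phi(t_0)=n/d$, and let $m_0=\E[(g-t_0)^2\mid g>t_0]$ for $g\sim N(0,1)$.

\begin{proposition}\label{prop:R}
We have $R\ge R_0:=\sigma^2m_0/(1-m_0)$, with equality when $\ws=0$. As $L\to\infty$,
\[
\frac{R_0}{\sigma^2}=\frac1L+\frac{\log(\pi L)-3}{2L^2}+O\Big(\frac{\log^2L}{L^3}\Big).
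\]
There are absolute $c,C>0$ such that $R\ge c\cB$ if $d\ge2n$, and such that for $L\ge C$ and $\cB\le c\sigma^2$,
\[
R=R_0+\big(1+O(L^{-1/2}+\cB/\sigma^2)\big)\,\cB .
\]
\end{proposition}

\begin{corollary}\label{cor}
In the Gaussian model, fix $\sigma$ and let $n\to\infty$, with $d>n$ and $\ws$ depending arbitrarily on $n$. Then $|\hw-\ws|\to0$ in probability if and only if $L\to\infty$ and $\cB\to0$. In that case, if also $L=o(n)$,
\begin{equation}\label{eq:asymp}
|\hw-\ws|^2=(1+o_\PP(1))\Big(\frac{\sigma^2}L+\cB\Big).
\end{equation}
\end{corollary}

\begin{remark}
An $s$-sparse signal has $\cB\le2\sigma^2sL/n$, with equality when its entries are large. For $s\le n/L^3$, taking $x=c\sqrt n/L$ recovers \eqref{eq:KP}. For large entries, as $L\to\infty$ with $L=o(n)$, the risk is asymptotic to $\sigma^2/L$ exactly when $s=o(n/L^2)$, and it tends to zero exactly when $s=o(n/L)$.
\end{remark}

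\begin{remark}
If $\ws=0$, the relative error in Theorem~\ref{thm:main} is $O(x/\sqrt n+x^4/n)$ for all $d\ge2n$, however large. The rate $n^{-1/2}$ cannot be improved, since $|\hw|^2$ is then the product of $|\xi|^2$ and an independent variable.
\end{remark}

\subsection{The exact law}
In the Gaussian model, $\hw$ is almost surely unique and its support $A$ has $n$ elements. Let $v=X_A^{-\top}\sign(\hw_A)$ be the dual solution, and let $\chi$ be independent of the data and distributed as the norm of a standard Gaussian vector in $\R^n$. Define
\[
t=\frac1{|v|},\qquad \lambda=\frac{\chi}{\sqrt{\sigma^2+|\hw-\ws|^2}},\qquad g=tX^\top v+\lambda(\hw-\ws).
\]
Geometrically, $t$ is the height of the facet of $XB_1^d$ that meets the ray through $Y$.

\begin{theorem}\label{thm:law}
In the notation \eqref{eq:seq} we have $\hw-\ws=\psi/\lambda$, and $(g,\lambda,t)$ has the density
\begin{equation}\label{eq:law}
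2n\,\E\chi\cdot\frac t\lambda\,\gamma_d(g)\,\mathbf 1\{N=n\}\,\frac{\tau^2-\Pi}{\sigma\tau}\,\varphi\Big(\sigma\lambda-\frac{\ip uh}{\sigma}\Big)
\end{equation}
on $\R^d\times(0,\infty)^2$. Here $h=\psi/\lambda$, $\tau^2=\sigma^2+|h|^2$, $A$ is the support of $\eta_t(a+g)$, and $\Pi$ is the squared norm of the component of $h_A$ orthogonal to $u_A$.
\end{theorem}

\subsection{Sub-Gaussian covariates}
\begin{theorem}\label{thm:univ}
Suppose that the entries of $X$ and of $\xi/\sigma$ have sub-Gaussian norm at most $\kappa$, that $d>n\ge2$, and that $R\le K\sigma^2$. Put $\rho=(\log d)(\log n)/n$. There are $c,C>0$, depending only on $K$ and $\kappa$, such that with probability at least $1-C\exp(-c\rho^{-1/30})$ an $\ell_1$-MNI exists and every $\ell_1$-MNI satisfies
\[
\Big||\hw-\ws|-\sqrt R\Big|\le C\sigma\rho^{1/60}.
\]
\end{theorem}

Thus every $\ell_1$-MNI is consistent if $L\to\infty$, $\cB\to0$ and $\log d=o(n/\log n)$. If moreover $\log d\le n^{1/32}$, then $\rho^{1/60}=o(L^{-1/2})$, and \eqref{eq:asymp} holds with the same constants as in the Gaussian model.

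\begin{theorem}\label{thm:fail}
Let $X$ have Rademacher entries, $\xi\sim N(0,\sigma^2I_n)$, $\ws=0$ and $\log d\ge20n/\log n$. With probability tending to one as $n\to\infty$, some $\ell_1$-MNI has $|\hw|\ge\sigma$, although $R/\sigma^2\to0$.
\end{theorem}

\subsection{Open problems}
Two questions remain for non-Gaussian designs. The exponent $1/60$ has not been optimized, but our comparison controls only the additive error.
\begin{openproblem}
Does \eqref{eq:asymp} hold for sub-Gaussian covariates in the whole range $\log d=o(n/\log n)$?
\end{openproblem}
\begin{openproblem}
Does Theorem~\ref{thm:main}(b) hold for sub-Gaussian covariates in that range?
\end{openproblem}

\section{On the proofs}
\paragraph{The Gaussian model.} The proof in \cite{KP} starts from Fleury's law for a typical facet of $XB_1^d$ \cite{Fl}. Its main difficulty is that the facet selected by the MNI has a different law. We compute the law of the selected facet directly. The optimality conditions have exactly one solution, so a first-moment formula of Kac--Rice type \cite{AW} is an identity. After the change of variables that defines $g$, the result is a Gaussian density times a weight. For fixed $(\lambda,t)$, everything is then a sum of independent variables. The factor $n^{3/2}$ in \eqref{eq:law} is cancelled by three factors $n^{-1/2}$: one from each of the ranges of $\lambda$ and $t$, and one from the event $\{N=n\}$.

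\paragraph{Sub-Gaussian designs.} We replace the interpolation constraint by a Lipschitz loss, which allows a Lindeberg comparison on vectors with small coordinates. A randomized rounding reduces the problem to $e^{O(n/\eps)}$ candidates, regardless of $d$. The few large coordinates of a candidate are treated as additional noise.

\section{Discussion}
Several ingredients have precedents. The vector $\ws+g/\lambda$ is a debiased estimator, and such estimators are known to be approximately Gaussian for the Lasso \cite{MM}. Densities obtained by inverting optimality conditions appear, for a fixed design, in \cite{THT}. The form of $\cB$ is that of the soft-thresholding risk in \cite{DJ}.

The Lindeberg method for Lasso-type problems goes back to \cite{KM}. Separating large from small coordinates follows \cite{OT}, and leave-one-out bounds are used for universality in \cite{HS}. The random interpolation of entries is from \cite{KY}, and the rounding is Maurey's argument. Theorem~\ref{thm:fail} rests on the observation in \cite{BS} that the $\ell_\infty$ norm of the noise eventually dominates for Rademacher designs, and on a half-space argument as in \cite{DFM}. It produces one bad minimizer and makes no claim about the others.

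\section{Proofs}
By scaling, we take $\sigma=1$ throughout.

\subsection{Preliminaries}
Besides Gaussian concentration, the Gaussian Poincar\'e inequality and Bernstein's inequality, we use four known facts. In them $G$, $g$ and $g'$ are independent and standard Gaussian, and $G$ has $n$ rows.
\begin{enumerate}[label=(F\arabic*)]
\item Let $d\ge(1+c_0)n$. With probability at least $1-Ce^{-cn}$ we have $XB_1^d\supset c\sqrt L\,B_2^n$ if $X$ is Gaussian (\cite{Gl}, \cite[Ch.~11]{FR}), and $XB_1^d\supset c(B_\infty^n\cap\sqrt L\,B_2^n)$ if $X$ is sub-Gaussian and $d\le2^n$ \cite{LPRT}. These sources take $d\ge Cn$, and \cite{LPRT} takes symmetric entries. For $d\le Cn$ both inclusions follow from $s_{\min}(X)\ge c\sqrt d$ \cite{RV}. Symmetry is removed by passing to the columns $(X_{2j}-X_{2j-1})/\sqrt2$.
\item For a set $\mathcal T$ of unit vectors, $\inf_{z\in\mathcal T}|Gz|\ge\sqrt{n-1}-\E\sup_{z\in\mathcal T}\ip gz-s$ with probability at least $1-e^{-s^2/2}$ \cite{Go}.
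\item For compact $\cH$ and $\zeta\in\R^n$, let
\[
\mathsf{PO}=\min_{h\in\cH}|Gh-\zeta|,\qquad \mathsf{AO}=\min_{h\in\cH}\Big(\big||h|g'-\zeta\big|-\ip gh\Big)_+ .
\]
Then $\PP(\mathsf{PO}<s)\le2\PP(\mathsf{AO}\le s)$. If $\cH$ is convex, also $\PP(\mathsf{PO}>s)\le2\PP(\mathsf{AO}\ge s)$ \cite{TOH}.
\item If a sum of independent Bernoulli variables has variance $V$, its atoms have mass at most $C/\sqrt V$.
\end{enumerate}

For scalar $a$ and $g\sim N(0,1)$, define the following even functions of $a$:
\[
p=\PP(|a+g|>t),\qquad m=\E(\eta_t(a+g)-a)^2,\qquad f=\varphi(t-a)+\varphi(t+a).
\]

\begin{lemma}\label{lem:scalar}
\begin{enumerate}[label=(\alph*)]
\item $\partial_tp=-f$, $\partial_am=2a(1-p)$ and $\partial_tm=2(tp-f)$. Moreover $|\partial_tm|\le2\sqrt{pm}$ and $0\le a\,\partial_ap\le a^2(1-p)\le m$.
\item $\frac12\min\{a^2,t^2\}\le m\le\min\{1+t^2,\ m(0,t)+a^2\}$, and $m(0,t)\le2p(0,t)/t^2$.
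\item If $|a|\le t/2$, then $f\ge tp/2$ and $\PP(|\eta_t(a+g)|>r)\le pe^{-rt/2-r^2/2}$ for $r\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\ge0$. The variable $\psi=\eta_t(a+g)-a$ equals $-a$ when $|a+g|\le t$, and equals $g\mp t$ otherwise. Differentiating under the expectation gives the three identities, and Cauchy--Schwarz gives the bound on $\partial_tm$. Also
\[
\partial_ap=\varphi(t-a)-\varphi(t+a)=\int_{-t}^t(a-s)\varphi(s-a)\,ds\in[0,a(1-p)].
\]
If $g\le0$ then $\psi\le-\min\{a,t\}$, which gives the lower bound in (b). The upper bound holds because $0\le\partial_am\le2a$ and $m\to1+t^2$ as $a\to\infty$. The rest follows from $\varphi(b)\ge b\bar\Phi(b)$ and $\bar\Phi(b+r)\le\bar\Phi(b)e^{-br-r^2/2}$ for $b\ge0$.
\end{proof}

Write $p_j=p(a_j,t)$, $f_j=f(a_j,t)$, $\Sigma=\sum_jf_j=-\partial_t\nu$ and $S=\{j:|a_j|>t/2\}$. Since $\nu(\lambda,\cdot)$ decreases strictly from $d$ to $0$, there is a unique $t_\lambda$ with $\nu(\lambda,t_\lambda)=n$, and it is smooth in $\lambda$. Let $e(\lambda)=\cE(\lambda,t_\lambda)$.

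\begin{lemma}\label{lem:FP}
We have $0\le\lambda e'(\lambda)\le2(1+t_\lambda n/\Sigma)e(\lambda)$. The system \eqref{eq:FP} has a unique solution, and $R\ge R_0$, with equality if $\ws=0$.
\end{lemma}
\begin{proof}
Differentiating $\nu=n$ gives $\lambda\,dt_\lambda/d\lambda=\Sigma^{-1}\sum_ja_j\partial_ap_j$. Hence
\[
\lambda e'(\lambda)=2\sum_ja_j^2(1-p_j)+2\Big(\frac{t_\lambda n}\Sigma-1\Big)\sum_ja_j\partial_ap_j,
\]
and both bounds follow from Lemma~\ref{lem:scalar}(a). Next, $e(0)=nm_0$ and
\begin{equation}\label{eq:m0}
1-m_0=t_0\big(\varphi(t_0)/\bar\Phi(t_0)-t_0\big)>0 .
\end{equation}
So $\lambda^2+e(\lambda)$ increases strictly from a value below $n$ to infinity. Finally, $R/(1+R)=e(\lambda_\star)/n\ge m_0$, and $e$ is constant if $\ws=0$.
\end{proof}

Since $m_0\to1$ as $d/n\to1$, the condition $R\le K$ implies $d\ge(1+c_0)n$ for some $c_0=c_0(K)\in(0,1]$. For the rest of this subsection we assume this inequality, and constants may depend on $c_0$. In particular $L\ge c$. Call $(\lambda,t)$ \emph{regular} if $|\nu-n|\le c_0n/2$ and $\cE\le4n$.

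\begin{lemma}\label{lem:reg}
At a regular point, $c\sqrt L\le t\le C\sqrt L$, $\Sigma\ge ctn$ and $\Var N\ge cn$. Moreover
\begin{equation}\label{eq:size}
R\ge c\cB,\qquad \cE_\star\le Cn(1/L+\cB).
\end{equation}
\end{lemma}
\begin{proof}
The bound $t\ge c\sqrt L$ follows from $2\bar\Phi(t)\le\nu/d\le(1+c_0/2)e^{-L}$.

Suppose $t\ge12$. By Lemma~\ref{lem:scalar}(b), $|S|\le8\cE/t^2\le n/4$, so $\sum_{j\notin S}p_j\ge n/4$. For $j\notin S$ we have $p_j\le2\bar\Phi(t/2)\le1/2$ and $f_j\ge tp_j/2$. This gives the three remaining bounds.

Suppose $t<12$. Then $p_j\ge2\bar\Phi(12)$ and $f_j\ge\varphi(12)(1-p_j)$ for all $j$, while $\sum_j(1-p_j)=d-\nu\ge c_0n/2$. The three bounds follow again.

The point $(\lambda_\star,t_\star)$ is regular and $\lambda_\star^2\le n$. So \eqref{eq:size} follows from Lemma~\ref{lem:scalar}(b) and $d\,p(0,t_\star)\le n$.
\end{proof}

We measure the error in \eqref{eq:FP} by $D=D(\lambda,t)=n^{-1/2}\big(|\nu-n|+|\lambda^2+\cE-n|\big)$.

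\begin{lemma}\label{lem:stab}
There is $c_1\in(0,1]$ such that if $D\le c_1\sqrt n$, then $(\lambda,t)$ is regular and $|\lambda^2-\lambda_\star^2|\le CD\sqrt n\le n/10$. If also $R\le K$, then, with constants depending on $K$,
\[
|\lambda/\lambda_\star-1|\le CD/\sqrt n\le1/2,\qquad |\cE-\cE_\star|\le CD\sqrt n\,(1/L+\cB).
\]
\end{lemma}
\begin{proof}
Fix $\lambda$ and move $t$ to $t_\lambda$, so that $\nu$ moves monotonically to $n$. Lemma~\ref{lem:scalar}(a) gives $|\partial_t\sqrt\cE|\le\sqrt\nu$. Hence, as long as the point is regular, $|d\sqrt\cE/d\nu|\le\sqrt\nu/\Sigma\le C/\sqrt{nL}$. Initially $\cE\le2n$, so for small $c_1$ the point stays regular, and
\begin{equation}\label{eq:move}
\big|\sqrt{\cE(\lambda,t)}-\sqrt{e(\lambda)}\big|\le CD/\sqrt L .
\end{equation}
Therefore $|\lambda^2+e(\lambda)-n|\le CD\sqrt n$. As $e$ is nondecreasing, $|\lambda^2-\lambda_\star^2|\le CD\sqrt n$.

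If $R\le K$, then $\lambda_\star^2\ge cn$, which gives the bound on $\lambda/\lambda_\star$. Between $\lambda$ and $\lambda_\star$ we have $e\le4n$, so Lemmas~\ref{lem:FP} and~\ref{lem:reg} give $0\le d\log e/d\log\lambda\le C$ there. Thus $e(\lambda)=\cE_\star(1+O(D/\sqrt n))$. Combine this with \eqref{eq:size} and \eqref{eq:move}.
\end{proof}

\begin{lemma}\label{lem:star}
Assume $R\le K$. Let $g\sim N(0,I_d)$, and evaluate $\psi$, $u$ and $S$ at $(\lambda_\star,t_\star)$. Put
\[
h^g=\psi/\lambda_\star,\qquad M=\E\|\ws+h^g\|_1,\qquad Z=t_\star M-\ip u\ws .
\]
\begin{enumerate}[label=(\alph*)]
\item For all $h$, $\ip gh\le|\psi||h|+Z+t_\star(\|\ws+h\|_1-M)$, with equality at $h=h^g$.
\item $\E Z=\lambda_\star$, $\Var Z\le R$ and $\Var\|\ws+h^g\|_1\le1+R$.
\item $|S|\le Cn/L$, $|w_{\star S^c}|^2\le2R$ and $\big|M-\|w_{\star S}\|_1\big|\le C\sqrt{n/L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
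Part (a) holds because $g=\psi+u$ and $u/t_\star$ is a subgradient of $\|\cdot\|_1$ at $\ws+h^g$. Gaussian integration by parts gives $\E\ip g\psi=n$. Taking expectations in the equality case, $\E Z=(n-\cE_\star)/\lambda_\star=\lambda_\star$. The Poincar\'e inequality bounds the two variances by $\sum_jw_{\star j}^2(1-p_j)\le R$ and by $n/\lambda_\star^2$. The first two claims in (c) follow from Lemma~\ref{lem:scalar}(b). For the last one, Lemma~\ref{lem:scalar}(c) gives
\[
\E\|\ws+h^g-w_{\star S}\|_1\le\sqrt{|S|R}+\sum_{j\notin S}\frac{2p_j}{t_\star\lambda_\star}\le C\sqrt{n/L}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:R}}
The bounds $R\ge R_0$ and $R\ge c\cB$ were proved above. By \eqref{eq:m0} and the expansion of Mills' ratio,
\[
1-m_0=1-2t_0^{-2}+10t_0^{-4}+O(t_0^{-6}),\qquad t_0^2=2L-\log(\pi L)+O(L^{-1}\log L).
\]
So $R_0=2t_0^{-2}-6t_0^{-4}+O(t_0^{-6})$, which gives the stated expansion.

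Let $L\ge C$ and $\cB\le c$. By \eqref{eq:size}, $R/(1+R)\le C(1/L+\cB)\le1/2$. We have $0\le p(a,t)-p(0,t)\le C\min\{a^2,t^2\}/t^2$, because $|\partial_ap|\le C|a|/t^2$ for $|a|\le t/2$. Summing over $j$ gives $0\le n-d\,p(0,t_\star)\le Cn\cB/L$. Hence $0\le t_\star-t_0\le C\cB L^{-3/2}$. Since $|\partial_tm(0,t)|\le Cp(0,t)/t$, it follows that $d\,m(0,t_\star)=n(m_0+O(\cB/L^2))$. Next, $|1-p(b,t)-\mathbf 1\{b<t\}|\le2\bar\Phi(|t-b|)$ for $b\ge0$, so
\[
m(a,t)-m(0,t)=\int_0^{|a|}2b(1-p(b,t))\,db=(1+O(1/t))\min\{a^2,t^2\}.
\]
Sum over $j$ and divide by $\lambda_\star^2=n/(1+R)$:
\[
R=(1+R)\big(m_0+O(\cB/L^2)\big)+\big(1+O(L^{-1/2})\big)\sum_j\min\{w_{\star j}^2,(1+R)t_\star^2/n\}.
\]
Here $(1+R)t_\star^2=2L(1+O(L^{-1}\log L+\cB))$ and $m_0=O(1/L)$. Solving for $R$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:law}}
For $|A|=n$ and $\varepsilon\in\{\pm1\}^A$, let $v=X_A^{-\top}\varepsilon$ and $z=X^\top v$. Define $h$ by $h_{A^c}=-w_{\star A^c}$ and $Xh=\xi$. Almost surely, for all such pairs, $X_A$ is invertible, $(\ws+h)_A$ has no zero entry, and $|z_j|\ne1$ for $j\notin A$. By linear programming duality, $\hw$ is then unique, and it has support $A$ and signs $\varepsilon$ exactly when
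\begin{equation}\label{eq:KKT}
\sign(\ws+h)_A=\varepsilon,\qquad\|z_{A^c}\|_\infty<1 .
\end{equation}

Fix $(A,\varepsilon)$. Given $X$, the vector $h_A$ has density $|\det X_A|\,\gamma_n(Xh)$. Also, for $F\ge0$,
\[
\E F(X,X_A^{-\top}\varepsilon)=\int_{\R^n}|v|^{-n}\gamma_n(\varepsilon/|v|)\,\E\big[|\det X_A|\,F(X,v)\mid X_A^\top v=\varepsilon\big]\,dv .
\]
Indeed, the substitution $\varepsilon=X_A^\top v$ shows that the two sides have the same integral in $\varepsilon\in\R^n$ against any test function. Both sides are continuous in $\varepsilon\ne0$ if $F$ is continuous with compact support in $\{\det X_A\ne0,\ v\ne0\}$, and such $F$ determine the identity. Hence, with $t=1/|v|$ and $u=tz$, the triple $(h_A,v,z_{A^c})$ has density
\[
t^d\gamma_d(u)\ \E\big[(\det X_A)^2\,\gamma_n(Xh)\mid X^\top v=z\big].
\]

After a rotation of $\R^n$, the conditioning says that the first row of $X$ is $u$ and that the other rows are independent standard Gaussians. The first row contributes the factor $\varphi(\ip uh)$. For every other row, $\gamma_d(x)\varphi(\ip xh)$ equals $(2\pi\tau^2)^{-1/2}$ times the density of $N(0,I-hh^\top/\tau^2)$. Under these tilted laws, $(\det X_A)^2$ is $|u_A|^2=nt^2$ times the squared determinant of $n-1$ independent Gaussian vectors in $u_A^\perp$, whose covariance has determinant $1-\Pi/\tau^2$. Its mean is therefore $n!\,t^2(1-\Pi/\tau^2)$.

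Integrate out the direction of $v$. In polar coordinates $dv\,dz_{A^c}$ becomes $|S^{n-1}|\,t^{-d-1}\,dt\,du_{A^c}$. So $(h_A,u_{A^c},t)$ has density
\[
n!\,|S^{n-1}|\,(2\pi\tau^2)^{-(n-1)/2}\,t\,\gamma_d(u)\,\varphi(\ip uh)\,(1-\Pi/\tau^2).
\]
Multiply by the conditional density $|S^{n-1}|(2\pi)^{-n/2}\tau^n\lambda^{n-1}e^{-\lambda^2\tau^2/2}$ of $\lambda=\chi/\tau$. Then pass to $g=u+\lambda h$, which contributes the factor $\lambda^{-n}$. Expanding the squares gives
\[
|u|^2+\ip uh^2+\lambda^2\tau^2=|g|^2+(\lambda-\ip uh)^2 .
\]
By the duplication formula, the constant is $n!\,|S^{n-1}|^2(2\pi)^{-n+1/2}=2n\,\E\chi$. This yields the expression \eqref{eq:law}.

Finally, $a+g=u+\lambda(\ws+h)$. So \eqref{eq:KKT} holds exactly when $\eta_t(a+g)$ has support $A$ and signs $\varepsilon$, and then $\psi=\lambda h$. Up to a null set, these regions partition $\{N=n\}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
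We may assume that $n$ is large. Let $(g,\lambda,t)$ be as in Theorem~\ref{thm:law}, and note that $\lambda^2+|\psi|^2=\lambda^2\tau^2=\chi^2$. We first prove (a).

\subsubsection*{Step I: A priori bounds}
We claim that, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:apriori}
c\sqrt L\le t\le C\sqrt L,\qquad\tau\le C .
\end{equation}
Since $t=\|X^\top v\|_\infty/|v|$, the lower bound on $t$ follows from (F1). The upper bound follows from $\sqrt n\,t=|X_A^\top v|/|v|\le\max_{|A|=n}\|X_A\|_{\rm op}\le C\sqrt{nL}$, by a union bound over $A$. These two bounds use only $d\ge(1+c_0)n$.

Take $S$ and $M$ from Lemma~\ref{lem:star}. By (F1),
\[
\|\hw\|_1\le\|w_{\star S}\|_1+C|Xw_{\star S^c}+\xi|/\sqrt L\le M+C\sqrt{n/L}=:M'.
\]
Let $\mathcal T$ be the set of vectors $(h,1)/\sqrt{1+|h|^2}$ with $\|\ws+h\|_1\le M'$ and $|h|\ge r_0$. By Lemma~\ref{lem:star}, its Gaussian width is at most $\sqrt{nK/(1+K)}+C\sqrt n/r_0$. For a large constant $r_0$, this is at most $(1-c)\sqrt n$. By (F2), the kernel of $[X,-\xi]$ then misses $\mathcal T$ with probability at least $1-e^{-cn}$. Hence $|\hw-\ws|<r_0$, and the claim follows.

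Let $1\le x\le c_1\sqrt n/4$. Let $\Omega$ be the event that \eqref{eq:apriori} holds and $|\chi^2-n|\le x\sqrt n$. Then $\PP(\Omega^c)\le Ce^{-cx^2}$. On $\Omega$, the pair $(\lambda,t)$ lies in $Q=[c\sqrt n,2\sqrt n]\times[c\sqrt L,C\sqrt L]$. Put $d\mathfrak m=t\,dt\,d\lambda/\lambda$. By Theorem~\ref{thm:law}, for every Borel set $E$ of triples,
\begin{equation}\label{eq:dom}
\PP(\Omega\cap E)\le Cn^{3/2}\int_Q\gamma_d\Big\{g:(g,\lambda,t)\in E,\ N=n,\ \big|\lambda^2+|\psi|^2-n\big|\le x\sqrt n\Big\}\,d\mathfrak m .
\end{equation}

\subsubsection*{Step II: Parameters far from the fixed point}
We show that $\PP(\Omega\cap\{D>c_1\sqrt n\})\le Ce^{-cn}$. Fix $(\lambda,t)$ with $D>c_1\sqrt n$, and let $P$ be the integrand in \eqref{eq:dom}. Either $|\nu-n|>c_1n/2$ or $|\lambda^2+\cE-n|>c_1n/2$. Chernoff's bound in the first case, and Gaussian concentration for the $1$-Lipschitz function $|\psi|$ in the second, give $P\le Ce^{-cn}$. Since $\mathfrak m(Q)\le CL$, this suffices when $L\le C'n$.

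Let $L>C'n$, with $C'$ large. Where $S\ne\emptyset$ we have $\cE\ge t^2/8\ge cL\ge8n$, whereas $|\psi|^2\le2n$ on the event in \eqref{eq:dom}. So $P\le Ce^{-cL}$ there, which suffices. Where $S=\emptyset$, Lemma~\ref{lem:scalar}(c) gives $t\,dt\le2|d\nu|/\nu$. The inequalities of Markov and Chebyshev give $P\le4\min\{\nu/n,n/\nu\}$. Thus $P\le Ce^{-cn}\min\{\nu/n,n/\nu\}^{1/2}$, and the last factor has bounded integral against $d\nu/\nu$. This proves the claim.

\subsubsection*{Step III: Concentration at fixed parameters}
Fix $(\lambda,t)$ with $D\le c_1\sqrt n$, and let $g\sim N(0,I_d)$. For $J\subset[d]$ let $N_J=\#\{j\in J:|a_j+g_j|>t\}$. Put
\[
\omega(y)=y\sqrt n/L+y\sqrt{n\cB}+y^2\min\{1,y^2/L\}.
\]
We claim that for $1\le y\le\sqrt n$, with probability at least $1-Ce^{-cy^2}$,
\begin{equation}\label{eq:dev}
|N_J-\E N_J|\le y\sqrt n,\qquad\big||\psi_J|^2-\E|\psi_J|^2\big|\le C\omega(y).
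\end{equation}
The first bound is Bernstein's inequality. For the second, note that $t\asymp\sqrt L$ and $\sum_j\min\{a_j^2,t^2\}\le Cn\cB$.

The function $|\psi_{J\cap S}|$ is $1$-Lipschitz, with second moment at most $|S|(1+t^2)\le Cn\cB$. So its square deviates from its mean by at most $C(y\sqrt{n\cB}+y^2)$. This is at most $C\omega(y)$, because $n\cB\ge cL$ whenever $S\ne\emptyset$.

For $j\in J\setminus S$ write $\psi_j^2=V_j^2-2a_jV_j+a_j^2$, where $V_j=\eta_t(a_j+g_j)$. The sum $\sum a_jV_j$ is $C\sqrt{n\cB}$-Lipschitz, so it remains to treat $\sum V_j^2$. Put
\[
r=2(y^2+\log n)/t,\qquad W_j=V_j^2\mathbf 1\{|V_j|\le r\},\qquad\alpha=\tfrac14\max\{1,t/r\}.
\]
Lemma~\ref{lem:scalar}(c) gives $\sum\PP(|V_j|>r)\le2e^{-y^2}$ and
\[
\E V_j^4e^{\alpha W_j}\le\E V_j^4e^{t|V_j|/4+V_j^2/4}\le Cp_j/t^4 .
\]
By Bernstein's inequality, $\sum W_j$ deviates from its mean by at most $C(y\sqrt n/L+y^2/\alpha)$. By Cauchy--Schwarz, the truncation moves the mean by at most $C\sqrt n/L$. Finally, $y^2/\alpha\le Cy^2\min\{1,(y^2+\log n)/L\}\le C\omega(y)$, as one checks separately for $y^2\ge\log n$ and $y^2<\log n$. This proves \eqref{eq:dev}.

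By Lemma~\ref{lem:reg}, we can split $[d]=J_1\cup J_2$ with $\Var N_{J_1},\Var N_{J_2}\ge cn$. Let $\mathcal G_y$ be the event that \eqref{eq:dev} holds for both parts. If it fails for one part, condition on that part and apply (F4) to the other. This gives
\begin{equation}\label{eq:local}
\gamma_d\big(\{N=n\}\setminus\mathcal G_y\big)\le Cn^{-1/2}e^{-cy^2}.
\end{equation}

\subsubsection*{Step IV: Parameters near the fixed point}
For $1\le s\le c_1\sqrt n$ we have $\mathfrak m\{D\le s\}\le Cs^2/n$. Indeed, Lemma~\ref{lem:stab} confines $\log\lambda$ to an interval of length $Cs/\sqrt n$. For each $\lambda$, the value $\nu$ lies in an interval of length $2s\sqrt n$, and $t\,dt=t|d\nu|/\Sigma\le C|d\nu|/n$.

On $\Omega\cap\{D\le c_1\sqrt n\}\cap\mathcal G_y$ we have $D\le x+C_1y$, since $\omega(y)\le Cy\sqrt n$. Choose
\[
y=y(\lambda,t)=\max\{x,\ D/(2C_1+2)\}.
\]
By \eqref{eq:dom}, \eqref{eq:local} and a dyadic decomposition in $D$,
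\[
\PP\big((\Omega\cap\{D\le c_1\sqrt n\})\setminus\mathcal G_y\big)\le Cn\sum_{k\ge0}\frac{4^kx^2}{n}e^{-c4^kx^2}\le Ce^{-cx^2}.
\]
On $\Omega\cap\{D\le c_1\sqrt n\}\cap\mathcal G_y$ we must have $y=x$, since otherwise $x+C_1y<D$. Thus, with probability at least $1-Ce^{-cx^2}$, the event $\mathcal G_x$ holds and $D\le\min\{Cx,c_1\sqrt n\}$. Lemma~\ref{lem:stab} and $\cB\le C$ now give
\[
\big||\psi|^2-\cE_\star\big|\le C\omega(x),\qquad\lambda^{-2}=\lambda_\star^{-2}\big(1+O(x/\sqrt n)\big).
\]
Since $|\hw-\ws|^2=|\psi|^2/\lambda^2$ and $R\le C(1/L+\cB)$, we get $\big||\hw-\ws|^2-R\big|\le C\omega(x)/n$. This is (a).

\subsubsection*{Step V: Proof of (b)}
If $d<2n$, then $|\hw-\ws|\ge|\xi|/\|X\|_{\rm op}\ge c$ with the required probability. Let $d\ge2n$. Define $\Omega$ with $x=c_1\sqrt n/4$, and with $\tau^2\le2$ in place of $\tau\le C$. The bound \eqref{eq:dom} and Step II still apply, since they did not otherwise use $R\le K$. On $\Omega$ we have $\lambda^2\ge3n/8$, while $\lambda_\star^2\le n/8$. So $D>c_1\sqrt n$ by Lemma~\ref{lem:stab}, and $\PP(\Omega)\le Ce^{-cn}$. The other conditions in $\Omega$ fail with probability at most $Ce^{-cn}$. Hence $\PP(\tau^2\le2)\le Ce^{-cn}$.\qed

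\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{prop:R}, $R\to0$ exactly when $L\to\infty$ and $\cB\to0$, and then $R\sim1/L+\cB$. Along a subsequence with $R\le7$, Theorem~\ref{thm:main}(a) gives $|\hw-\ws|^2-R\to0$ in probability. Along a subsequence with $R\ge7$, part (b) excludes consistency. For \eqref{eq:asymp}, let $x\to\infty$ slowly and use $\sqrt{\cB/n}\le\sqrt{L/n}\,(1/L+\cB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:univ}}
We may assume that $\rho$ is smaller than a suitable constant, and hence that $n$ is large. We use the notation of Lemma~\ref{lem:star}, and set
\[
r_\star=\sqrt R,\qquad\eps=\rho^{1/12},\qquad\theta=\eps^5,\qquad T=\eps^{-1/5},\qquad\Delta=\eps^{2/5}.
\]
An event is \emph{likely} if its probability is at least $1-Ce^{-cT^2}$, which is the bound in the theorem.

\subsubsection*{Step I: Comparison for a Lipschitz loss}
Let $\ell(s)=\sqrt{1+s^2}-1$. For a finite set $\cH\subset(r_\star+1)B_2^d$, put
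\[
F_X(\cH)=\min_{h\in\cH}\frac1n\sum_{i=1}^n\ell(\xi_i-\ip{x_i}h).
\]

\begin{lemma}\label{lem:loo}
Let $X$ have independent, centered, $C$-sub-Gaussian entries, and let $z=\xi-Xh$ at a minimizer $h$ of the loss over $\cH$. Then
\[
\PP(|z_i|>s)\le2e^{-cs^2},\qquad\PP(|F_X-\E F_X|>\eps)\le2e^{-cn\eps^2}.
\]
Moreover, it is likely that $|z|^2\le CnT(F_X+\eps)$.
\end{lemma}
\begin{proof}
Let $F^{(i)}$ and $h^{(i)}$ be the minimum and a minimizer when the $i$th term is omitted. Comparing values of the two objectives gives
\[
\ell(z_i)\le n(F_X-F^{(i)})\le\ell(\xi_i-\ip{x_i}{h^{(i)}}).
\]
Given the other observations, $\xi_i-\ip{x_i}{h^{(i)}}$ is $C$-sub-Gaussian. This proves the first bound. It also shows that the martingale differences of $nF_X$ along the observations are conditionally $C$-sub-Gaussian, so Azuma's inequality gives the second. For the last claim, use $s^2\le CT\ell(s)+s^2\mathbf 1\{|s|>T\}$. By Markov's inequality, $\sum z_i^2\mathbf 1\{|z_i|>T\}\le\eps n$ except with probability $CT^5e^{-cT^2}$.
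\end{proof}

\begin{lemma}\label{lem:lind}
Suppose that $\log|\cH|\le Cn/\eps$, and that $|h_j|\le\theta$ for all $h\in\cH$ and all $j\notin J$. Let $X'$ be $X$ with the columns outside $J$ replaced by independent Gaussian ones. Then $|\E F_X-\E F_{X'}|\le C\eps$.
\end{lemma}
\begin{proof}
Let $\beta=\eps^{-2}$ and
\[
\Psi(X)=-\beta^{-1}\log\sum_{h\in\cH}\exp\Big(-\beta\sum_i\ell(\xi_i-\ip{x_i}h)\Big).
\]
Then $|\Psi-nF_X|\le Cn\eps$. Write $\langle\cdot\rangle$ for the associated Gibbs average over $\cH$, and $\langle\cdot\rangle_{ij}$ for this average when the entry $(i,j)$ is set to zero. The first three derivatives of $\ell$ are bounded, so $|\partial_{ij}^3\Psi|\le C\beta^2\langle|h_j|^3\rangle$. For $j\notin J$, changing that entry by $b$ changes each Gibbs probability by a factor between $e^{-|b|}$ and $e^{|b|}$, because $2\beta\theta\le1$.

Form $X^s$ by taking each entry independently from $X'$ with probability $s$, and from $X$ otherwise. Then $\frac d{ds}\E\Psi(X^s)$ is the sum, over $i$ and $j\notin J$, of the expected change in $\Psi$ when the entry $(i,j)$ is switched from $X_{ij}$ to $X'_{ij}$. Expand $\Psi$ to second order about the value zero of this entry. The first two moments match, so the change is at most
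\[
C\beta^2\,\E\big[|X_{ij}|^3e^{|X_{ij}|}+|X_{ij}'|^3e^{|X_{ij}'|}\big]\,\E\langle|h_j|^3\rangle_{ij}\le C\beta^2\,\E\langle|h_j|^3\rangle .
\]
In the last step we used that $\langle\cdot\rangle_{ij}$ is independent of $X^s_{ij}$ and that $\E e^{-|X^s_{ij}|}\ge e^{-1}$. All the averages on the right are at the same matrix $X^s$, and $\sum_{j\notin J}|h_j|^3\le C\theta$. So the derivative is at most $Cn\beta^2\theta=Cn\eps$ in absolute value.
\end{proof}

\subsubsection*{Step II: Discretization}
Let $\mu=\eps\sqrt{L/n}$, $\Lambda=\mu\mathbb Z^d-\ws$ and
\[
\mathcal K=\{h:\ |h|\le r_\star+1,\ \|\ws+h\|_1\le M+\sqrt{n/L}\}.
\]
For $h\in\mathcal K$ and $w=\ws+h$, Lemma~\ref{lem:star}(c) gives
\begin{equation}\label{eq:l1}
\|w-w_{\star S}\|_1\le\|w\|_1-\|w_{\star S}\|_1+2\sqrt{|S|}\,|h|\le C\sqrt{n/L}.
\end{equation}
So two points of $\mathcal K\cap\Lambda$ differ by $\mu$ times an integer vector of $\ell_1$ norm at most $k=\lceil Cn/(\eps L)\rceil$. Hence
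\[
\log|\mathcal K\cap\Lambda|\le k\log\big(2e(1+d/k)\big)\le Cn/\eps .
\]

It is likely that all columns of $X$ have norm at most $C\sqrt n$. On this event, every $h\in\mathcal K$ has a \emph{rounding} $h'\in\Lambda$ with
\begin{equation}\label{eq:round}
\|h-h'\|_\infty\le\mu,\quad|h-h'|\le C\sqrt\eps,\quad|X(h-h')|\le C\sqrt{\eps n},\quad\|\ws+h'\|_1\le\|\ws+h\|_1+C\sqrt\eps .
\end{equation}
To see this, round each $w_j$ to an adjacent point of $\mu\mathbb Z$, independently and without bias. This preserves the mean of $|w_j|$. By \eqref{eq:l1}, the variances sum to at most $|S|\mu^2+\mu\|w_{S^c}\|_1\le C\eps$. By the inequalities of Markov and Chebyshev, \eqref{eq:round} holds with positive probability. The same applies to a Gaussian matrix in place of $X$.

\subsubsection*{Step III: Upper bound on the minimum norm}
Consider the convex set
\[
\cH_0=\{h:\ |h|\le r_\star+\eps,\ \|h\|_\infty\le\theta/2,\ \|\ws+h\|_1\le M+\eps\sqrt{n/L}\}.
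\]
By Lemma~\ref{lem:star}, Chebyshev's inequality and $\|\psi\|_\infty\le\|g\|_\infty+t_\star$, the following hold together with probability at least $0.9$:
\begin{gather*}
|h^g|=r_\star+O(n^{-1/2}),\qquad\|h^g\|_\infty\le C\sqrt{(\log d)/n},\qquad\|\ws+h^g\|_1=M+O(1),\\
\ip g{h^g}=\sqrt{n(1+R)}+O(\sqrt L),\qquad\big||h^g|g'-\xi\big|=\sqrt{n(1+R)}+O(1).
\end{gather*}
Since $(\log d)/n\le\eps^{12}$, on this event $h^g\in\cH_0$ and $\mathsf{AO}<\eps\sqrt n$. By (F3), with probability at least $0.8$ some $h\in\cH_0$ has $|Gh-\xi|\le\eps\sqrt n$. Its rounding lies in
\[
\cH_1=\{h\in\Lambda:\ |h|\le r_\star+C\sqrt\eps,\ \|h\|_\infty\le\theta,\ \|\ws+h\|_1\le M+C\sqrt{\eps n/L}\}\subset\mathcal K .
\]
As $\ell(s)\le s^2/2$, we get $F_G(\cH_1)\le C\eps$ with probability at least $1/2$. By Lemma~\ref{lem:loo}, $\E F_G(\cH_1)\le C\eps$. By Lemma~\ref{lem:lind} with $J=\emptyset$, also $\E F_X(\cH_1)\le C\eps$.

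Let $h^1$ attain $F_X(\cH_1)$, and let $z=\xi-Xh^1$. By Lemma~\ref{lem:loo}, it is likely that
\[
F_X(\cH_1)\le C\eps,\qquad|z|\le C\Delta\sqrt n,\qquad\|z\|_\infty\le\Delta\sqrt{n/L}.
\]
The last bound follows from a union bound over $i$, because $\Delta^2n/L\ge\rho^{-14/15}\log n$. By (F1), $z$ is the image under $X$ of a vector of $\ell_1$ norm at most $C\Delta\sqrt{n/L}$. Hence an interpolator exists, and for a constant $C_2$,
\begin{equation}\label{eq:value}
\max\{\|\hw\|_1,\|\ws+h^1\|_1\}\le M+C_2\Delta\sqrt{n/L}.
\end{equation}

\subsubsection*{Step IV: Excluding the wrong radii}
Let $\delta=C_3\eps^{1/5}$, with $C_3$ large. The constants $c,C$ below do not depend on $C_3$, but the required smallness of $\rho$ does. Put
\[
\cH_2=\big\{h\in\mathcal K\cap\Lambda:\ \big||h|-r_\star\big|\ge\delta/2,\ \|\ws+h\|_1\le M+2C_2\Delta\sqrt{n/L}\big\}.
\]
Partition $\cH_2$ into classes $\cH_b$ according to the vector $b=(h_j\mathbf 1\{|h_j|>\theta\})_j$. This vector has at most $C\theta^{-2}$ nonzero entries, and each takes at most $C/\mu\le Cn$ values. So the number of classes is at most $\exp(C\theta^{-2}\log d)=\exp(C\eps^2n/\log n)$.

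Fix $b$, let $J$ be its support, and let $X'$ be as in Lemma~\ref{lem:lind}. For $h\in\cH_b$ we have $X'h-\xi=G(h-b)-\zeta$, where $\zeta=\xi-Xb$ is independent of the Gaussian columns. With probability at least $0.9$ we have $|\ip gb|\le C$, $|\psi|\le\lambda_\star r_\star+C$, $Z\le\lambda_\star+C$, and
\[
\big||h-b|g'-\zeta\big|\ge\sqrt{n(1+|h|^2)}-C\qquad\text{for all }h\in\cH_b .
\]
The last bound uses $|h-b|^2+|b|^2=|h|^2$. On this event, Lemma~\ref{lem:star}(a) gives, with $r=|h|$,
\[
\frac{\big||h-b|g'-\zeta\big|-\ip g{h-b}}{\sqrt n}\ge\sqrt{1+r^2}-\frac{1+rr_\star}{\sqrt{1+r_\star^2}}-C\Delta\ge c(r-r_\star)^2-C\Delta\ge c\delta^2 .
\]
Here we used $(1+r^2)(1+r_\star^2)-(1+rr_\star)^2=(r-r_\star)^2$ and $\delta^2=C_3^2\Delta$. By (F3), $\min_{\cH_b}|X'h-\xi|\ge c\delta^2\sqrt n$ with probability at least $0.8$.

Since $\delta^4/T=C_3^4\eps$, the last claim of Lemma~\ref{lem:loo} gives $F_{X'}(\cH_b)\ge(cC_3^4-1)\eps$ with probability at least $1/2$. Concentration, Lemma~\ref{lem:lind}, and concentration again give $F_X(\cH_b)\ge(cC_3^4-C)\eps$ with probability at least $1-2e^{-cn\eps^2}$. By a union bound over $b$, it is likely that
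\begin{equation}\label{eq:excl}
F_X(\cH_2)\ge(cC_3^4-C)\eps .
\end{equation}

\subsubsection*{Step V: Conclusion}
Work on the likely events above. Suppose that some $\ell_1$-MNI has $\big||\hw-\ws|-r_\star\big|>\delta$. If $|\hw-\ws|<r_\star-\delta$, let $h=\hw-\ws$. Otherwise, let $h$ be the point of norm $r_\star+\delta$ on the segment from $h^1$ to $\hw-\ws$. By convexity, $\ws+h$ satisfies the bound in \eqref{eq:value}, and the loss at $h$ is at most $C\eps$. The rounding $h'$ of $h$ lies in $\cH_2$. Since $\ell(s+s')\le2\ell(s)+s'^2$, the loss at $h'$ is at most $C\eps$, by \eqref{eq:round}. For large $C_3$ this contradicts \eqref{eq:excl}. As $\delta=C_3\rho^{1/60}$, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:fail}}
Let $m=\|\xi\|_\infty$ and $I=\{i:|\xi_i|>\frac14\sqrt{\log n}\}$. With probability tending to one,
\[
m\ge\sqrt{\log n},\qquad|\xi|\le1.1\sqrt n,\qquad|I|\le n/\log n .
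\]
Half-spaces cut at most $(2^n+1)^{n+1}$ different subsets out of $\{\pm1\}^n$. Let $U$ be the uniform measure on this cube. A subset of $U$-measure at least $d^{-1/2}$ misses all columns of $X$ with probability at most $e^{-\sqrt d}$. So with probability tending to one, every half-space of measure at least $d^{-1/2}$ contains a column. We work on these events, with $n$ large.

Since $2^{-|I|}\ge d^{-1/2}$, some column $X_j$ agrees with $\sign\xi$ on $I$. Put $q=(\xi-X_j)/(m-1)$. Then $|q_i|\le1$ on $I$, $|q_i|\le1/2$ off $I$, and $|q|^2\le5n/\log n$.

We claim that $q$ is a convex combination of the columns. Fix $v\ne0$, and let $H=\{s:\ip v{s-q}\ge0\}$. Let $U'$ be the product measure on $\{\pm1\}^{I^c}$ with mean $q_{I^c}$. Under $U'$, the variable $W=\sum_{i\notin I}v_i(s_i-q_i)$ is centered and satisfies $\E W^4\le C(\E W^2)^2$. Hence $U'(W\ge0)\ge c$. By Cauchy--Schwarz,
\[
U'(W\ge0)^2\le U(W\ge0)\prod_{i\notin I}(1+q_i^2).
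\]
If $W\ge0$ and $s_iv_i=|v_i|$ for all $i\in I$, then $s\in H$. Therefore $U(H)\ge c\,2^{-|I|}e^{-|q|^2}\ge d^{-1/2}$, and $H$ contains a column. No hyperplane strictly separates $q$ from the columns, which proves the claim.

Write $q=X\alpha$ with $\alpha$ a probability vector, and let $w=e_j+(m-1)\alpha$. Then $Xw=\xi$ and $\|w\|_1=m$. Every interpolator has $\ell_1$ norm at least $\|\xi\|_\infty=m$, because the entries of $X$ are $\pm1$. So $w$ is an $\ell_1$-MNI, and $|w|\ge w_j\ge1$. Finally, $R=R_0\to0$ by Proposition~\ref{prop:R}.\qed

\end{document}
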